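\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Electrostatic skeletons: existence and uniqueness\\ for convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electrostatic skeleton of a polygon $\Omega$ is a positive measure on $\overline\Omega$ whose balayage onto $\partial\Omega$ is the equilibrium measure, and whose support has empty interior and connected complement. We prove Eremenko's conjecture that every convex polygon has exactly one such measure. For an $n$-gon, the support is a tree with at most $2n-3$ analytic edges. Near a vertex of opening $\pi\alpha$, the skeleton carries asymptotically $\sin\frac{\pi}{2-\alpha}$ times the mass of the equilibrium measure, and no positive measure with the same balayage is asymptotically lighter.
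\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 31A15, 31A25, 31A05, 30C15}

\noindent{\small{\sc Keywords}: Inverse balayage, electrostatic skeleton, harmonic measure.}

\section{Introduction}

Balayage moves a charge to the boundary of a domain without changing the field outside. The reverse problem, which has its roots in geophysics \cite{Z}, is to concentrate a given charge on a set that is as thin as possible. For a convex polyhedron of uniform density, it was solved by Gustafsson \cite{G}. We are interested in the charge of a conductor. Let $\Omega$ be a bounded polygon and let $\nu$ be the equilibrium measure of $\overline\Omega$. A positive measure on $\overline\Omega$ is an \emph{electrostatic skeleton} of $\Omega$ if its logarithmic potential equals that of $\nu$ outside $\overline\Omega$, and its support has empty interior and connected complement. The notion is motivated by the distribution of zeros of polynomials, see \cite{LT,LR,SS} and Section \ref{sec:application}.

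\begin{enumerate}
\item[] \textbf{Question:} Does every convex polygon have an electrostatic skeleton? If so, is it unique?
\end{enumerate}

Eremenko \cite{E} conjectured that both answers are affirmative. Skeletons of triangles and of regular polygons were constructed in \cite{E,LR}, by reflecting the exterior Green function in each side and taking an envelope. This always gives a positive measure with the right potential. The difficulty is that the support might contain loops. Recently, Huang \cite{H} treated quadrilaterals with an axis of symmetry, and obtained existence for other convex polygons under a hypothesis on the reflected functions called strict descent. To our knowledge, the general case has remained open. We prove the conjecture, together with the following refinements:

\begin{enumerate}
\item The skeleton is obtained from the reflected Green functions in finitely many steps. Its support is a tree whose leaves are the vertices of $\Omega$.

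\item Uniqueness requires no regularity. A competing support may a priori have positive area, or meet $\partial\Omega$ in a complicated set.

\item The proportion of mass that the skeleton keeps near a vertex depends only on the angle, and is the least possible.
\end{enumerate}

Balayage near a corner was studied by Charlier and Lenells \cite{CL}. They write a balayage as an average of harmonic measures, reduce to a single model corner, and integrate a one-point estimate against the measure. They find that a mass of order $r^{2b}$ within distance $r$ of a corner of opening $\pi\alpha$ is swept to a mass of order $r^{\min\{2b,1/\alpha\}}$, unless $2b=1/\alpha$. Since $\nu$ has exponent $1/(2-\alpha)$, this law leaves room for a skeleton exactly when $\alpha<1$.

We consider the inverse problem. Any two sides of $\Omega$ span a model corner (or a strip), which we analyze by integrating a one-charge inequality against $\nu$. Harmonic measure estimates of the kind used in \cite{CL} then control an arbitrary competitor and give the behavior at the vertices. The main step is to glue the model corners without creating loops. For this we follow the level curves inwards and discard a side once its arc has disappeared. This device is borrowed from the straight skeleton of computational geometry \cite{AAAG}; shrinking level curves are also used in \cite{H}. We do not rely on the results of \cite{E,LR,H}.

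\section{Main results}

A \emph{polygon} is a bounded Jordan domain $\Omega$ whose boundary consists of finitely many segments, with no interior angle equal to $\pi$. Put $K=\overline\Omega$, and write $B_r(z)$ for the open disk with center $z$ and radius $r$. For a finite positive measure $\mu$ on $K$, set
\[
w_\mu(z)=\int\log|z-a|\,d\mu(a)-\log\capa K .
\]
The function $g=w_\nu$ is continuous on $\C$, vanishes on $K$, and is positive and harmonic on $\C\setminus K$. The support of $\nu$ is $\partial\Omega$. Let $\M$ be the set of positive measures $\mu$ on $K$ with $w_\mu=g$ on $\C\setminus K$. A skeleton is thus an element of $\M$ whose support has empty interior and connected complement.

Every $\mu\in\M$ gives the same integrals as $\nu$ to harmonic polynomials. By the Walsh--Lebesgue theorem, these polynomials are dense in $C(\partial\Omega)$. Hence
\begin{align}\label{bal}
\nu(E)=\int_K\omega(z,E,\Omega)\,d\mu(z)\qquad\text{for Borel sets }E\subset\partial\Omega,
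\end{align}
where $\omega$ denotes harmonic measure and $\omega(z,\cdot,\Omega)=\delta_z$ for $z\in\partial\Omega$. In other words, $\nu$ is the balayage of $\mu$.

\subsection{Convex polygons}

Suppose that $\Omega$ is convex, with open sides $s_1,\dots,s_n$. Let $\ell_j$ be the line containing $s_j$, let $R_j$ be the reflection in $\ell_j$, and let $H_j$ be the open half-plane bounded by $\ell_j$ that contains $\Omega$. Define
\[
u_j=g\circ R_j,\qquad \Gamma_{jk}=\{z\in H_j\cap H_k:u_j(z)=u_k(z)\}\quad(j\ne k).
\]
The function $u_j$ is positive and harmonic in $H_j$, and its zero set in $K$ is $\overline{s_j}$.

\begin{theorem}[Existence and uniqueness]\label{th1}
Every convex polygon $\Omega$ with $n$ sides has exactly one electrostatic skeleton $\sigma$. Its support $S$ is a tree with at most $2n-3$ edges. The leaves of $S$ are the vertices of $\Omega$, and the rest of $S$ lies in $\Omega$. Each open edge is a real-analytic arc contained in some $\Gamma_{jk}$, and on this edge
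\begin{align}\label{density}
d\sigma=\frac1{2\pi}|\nabla u_j-\nabla u_k|\,|dz|.
\end{align}
\end{theorem}

We prove Theorem \ref{th1} in Section \ref{sec:proof1}.

\begin{remark}
Our construction starts from the envelope $\min_ju_j$ of \cite{E,LR} and modifies it where loops could form. We do not decide whether the modification is ever needed. The analogous problem for polytopes in higher dimensions is also not treated.
\end{remark}

\subsection{Behavior near a corner}

\begin{theorem}[Mass near a vertex]\label{th2}
Let $z_0$ be a vertex of opening $\pi\alpha$ of a polygon $\Omega$.
\begin{enumerate}[$(i)$]
\item If $\alpha>1$, then $\M=\{\nu\}$. Consequently, a polygon has a skeleton if and only if it is convex.
\item If $\Omega$ is convex and $\sigma$ is its skeleton, then, for every $\mu\in\M$,
\[
\limsup_{r\to0}\frac{\mu(B_r(z_0))}{\nu(B_r(z_0))}\ \ge\ \lim_{r\to0}\frac{\sigma(B_r(z_0))}{\nu(B_r(z_0))}=\sin\frac{\pi}{2-\alpha}.
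\]
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th2} in Section \ref{sec:proof2}.

\begin{remark}
The obstruction at a reentrant corner is known \cite{LT,SS}; we include the short proof to complete the classification. The inequality in $(ii)$ is a local relative of Valiron's bound for the number of zeros of an entire function of order less than one.
\end{remark}

\section{Structure of the reflected Green functions}

In this section $\Omega$ is convex. If $z\in H_k$ and $a\in K$, then $|R_kz-a|\ge|z-a|$, with strict inequality unless $a\in\ell_k$. So $u_k>g$ in $H_k$. Since $u_j=g$ on $\ell_j$, we get
\begin{align}\label{order}
u_j<u_k\quad\text{on }\ell_j\cap H_k\qquad(j\ne k).
\end{align}
In particular, $u_j$ and $u_k$ do not agree on any nonempty open subset of $H_j\cap H_k$.

We also recall that each level set $\{g=t\}$, $t>0$, is a convex analytic Jordan curve. Indeed, let $\pi\alpha_i$ be the angles of $\Omega$. The exterior conformal map $F$ satisfies $F'(\zeta)=C\prod_i(1-\zeta_i/\zeta)^{1-\alpha_i}$ with $|\zeta_i|=1$ and $\sum_i(1-\alpha_i)=2$. Therefore
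\[
1+\frac{\zeta F''(\zeta)}{F'(\zeta)}=\sum_i\frac{1-\alpha_i}{2}\,\frac{\zeta+\zeta_i}{\zeta-\zeta_i}
\]
has positive real part for $|\zeta|>1$.

\subsection{Two sides}

The following lemma rests on a weighted barycenter, as in the Gauss--Lucas theorem, and on a quadratic majorant of the kind familiar from Weiszfeld's algorithm. Part $(iii)$ is a strict descent property in the spirit of \cite{H}.

\begin{lemma}\label{lem:foot}
For $z\in H_j$, the vector $-\nabla u_j(z)$ is nonzero, and the ray from $z$ in this direction meets $\ell_j$ at a point $p_j(z)$, which depends continuously on $z$. Moreover, for $k\neq j$:
\begin{enumerate}[$(i)$]
\item If $\zeta\ne z$ and $|\zeta-p_j(z)|\le|z-p_j(z)|$, then $u_j(\zeta)<u_j(z)$.
\item If $z\in H_j\cap H_k$ and $u_j(z)\le u_k(z)$, then $[z,p_j(z)]\subset H_k$.
\item At no point of $\Gamma_{jk}$ is $\nabla u_k$ a positive multiple of $\nabla u_j$. In particular, $\Gamma_{jk}$ is a real-analytic one-dimensional manifold.
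\item Suppose $s_j$ and $s_k$ have a common vertex $v$, and let $r>0$. The arc $H_j\cap H_k\cap\partial B_r(v)$ meets $\Gamma_{jk}$ in exactly one point. We have $u_j<u_k$ between $\ell_j$ and this point, and $u_j>u_k$ beyond it.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z^*=R_jz\notin K$ and
\[
m=\int\frac{d\nu(a)}{|z^*-a|^2},\qquad c=\frac1m\int\frac{a\,d\nu(a)}{|z^*-a|^2}\in K .
\]
Then $\nabla g(z^*)=m(z^*-c)$, so that $-\nabla u_j(z)=m(R_jc-z)$. Since $R_jc\notin H_j$, the segment $[z,R_jc]$ meets $\ell_j$. This proves the first assertion.

For $\zeta\ne z^*$, the inequality $\log x\le x-1$ gives
\begin{align}\label{major}
g(\zeta)-g(z^*)<\frac12\int\frac{|\zeta-a|^2-|z^*-a|^2}{|z^*-a|^2}\,d\nu(a)=\frac m2\big(|\zeta-c|^2-|z^*-c|^2\big).
\end{align}
The inequality is strict because $\nu$ is not carried by a line. The equality holds because the numerator is an affine function of $a$.

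In $(i)$, the point $p_j(z)$ lies on $[z,R_jc]$, so $|\zeta-R_jc|\le|z-R_jc|$. It remains to apply \eqref{major} to $R_j\zeta$.

To prove $(ii)$, suppose that $[z,p_j(z)]$ contains a point $q\in\ell_k$. Both $q$ and $c$ lie in $\overline{H_j}$, so $|q-c|\le|q-R_jc|$. Thus
\[
|R_kz-c|\le|R_kz-q|+|q-c|\le|z-q|+|q-R_jc|=|z-R_jc|=|z^*-c|.
\]
Since $R_kz\ne z^*$, \eqref{major} yields $u_k(z)<u_j(z)$, a contradiction.

If the gradients in $(iii)$ had the same direction at $z\in\Gamma_{jk}$, one of the segments $[z,p_j(z)]$, $[z,p_k(z)]$ would contain the other. This is excluded by $(ii)$.

For $(iv)$, let $\theta$ be the polar angle about $v$, increasing from $\ell_j$ to $\ell_k$ across $H_j\cap H_k$. At $z\in\Gamma_{jk}$, part $(ii)$ gives $p_j(z)\in\ell_j\cap H_k$ and $p_k(z)\in\ell_k\cap H_j$. Hence $\partial_\theta u_j(z)>0>\partial_\theta u_k(z)$. So $u_j-u_k$ has positive derivative at each of its zeros on the arc. By \eqref{order}, it is negative at the first endpoint and positive at the last.
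\end{proof}

\subsection{Several sides}

For a nonempty set $A\subset\{1,\dots,n\}$, write $u_A=\min_{j\in A}u_j$. The next lemma says that a side contributes at most one arc to the boundary of a component of $\{u_A>t\}$.

\begin{lemma}\label{lem:arc}
Let $t>0$, and let $D$ be a component of $\{z\in\Omega:u_A(z)>t\}$ with $\overline D\subset\Omega$. For each $j\in A$, the set
\[
E_j=\{z\in\partial D:\ u_j(z)=t,\ \ u_k(z)>t\text{ for all }k\in A\setminus\{j\}\}
\]
is connected.
\end{lemma}

\begin{proof}
By convexity of the level curves, $C=\{z\in H_j:u_j(z)=t\}$ is an open arc. The map $p_j:C\to\ell_j$ is continuous, and it is injective by Lemma \ref{lem:foot}$(i)$. It is therefore strictly monotone. Near a point of $E_j$, the set $\{u_A>t\}$ is one of the two sides of $C$, and this side lies in $D$. So $E_j$ is open in $C$.

Suppose that $z,z'\in E_j$ and that the subarc of $C$ from $z$ to $z'$ leaves $E_j$. Let $y$ be its first point outside $E_j$. Then $y\in\partial D$, so $u_k(y)=t$ for some $k\in A\setminus\{j\}$. By Lemma \ref{lem:foot}$(ii)$ and $(iii)$, the broken line
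\[
L=[p_j(y),y]\cup[y,p_k(y)]
\]
is a crosscut of $W=H_j\cap H_k$ from $\ell_j\cap H_k$ to $\ell_k\cap H_j$. By Lemma \ref{lem:foot}$(i)$, we have $u_A\le t$ on $L$, so $L\cap D=\emptyset$.

We claim that $[z,p]$, where $p=p_j(z)$, does not meet $L$. Let $x$ be $p_j(y)$ or $p_k(y)$. Since $u_j(z),u_k(z)\ge t$ and $u_j(y)=t$, Lemma \ref{lem:foot}$(i)$ gives
\[
|z-x|>|y-x|,\qquad|y-p|>|z-p|.
\]
If $[z,p]$ and $[y,x]$ had a common point, the triangle inequality would give $|z-x|+|y-p|\le|z-p|+|y-x|$. This proves the claim, and the same argument applies to $z'$.

By Lemma \ref{lem:foot}$(ii)$, the segments $[z,p_j(z))$ and $[z',p_j(z'))$ lie in $W$, and their feet lie in $\ell_j\cap H_k$. By monotonicity, the feet are on opposite sides of $p_j(y)$. Hence $z$ and $z'$ belong to different components of $W\setminus L$. But both are limit points of the connected set $D\subset W\setminus L$, a contradiction.
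\end{proof}

\section{Estimates of harmonic measure}

The upper bounds of \cite{CL} come from the fact that Brownian motion is unlikely to cross an annulus along a channel. We need the widest case, of opening $2\pi$, which follows from Beurling's projection theorem \cite[Section III.9]{GM}. If a curve $E$ joins $\overline{B_\delta(z_0)}$ to $\partial B_R(z_0)$ and $z_0\notin E$, then
\begin{align}\label{beurling}
\omega\big(z_0,\partial B_R(z_0),B_R(z_0)\setminus E\big)\le C\sqrt{\delta/R},
\end{align}
with an absolute constant $C$. This yields a form of the classical non-thinness of connected sets, cf.\ \cite[Section 3.8]{R}.

\begin{lemma}\label{lem:thin}
Let $f$ be subharmonic and $h$ continuous on $\C$, with $f=h$ on an open set $O$. Let $z_0\in\overline O$, and suppose that some disk $B_{R_0}(z_0)$ contains no component of $O$. Then $f(z_0)=h(z_0)$.
\end{lemma}

\begin{proof}
We may assume that $z_0\notin O$. Upper semicontinuity gives $f(z_0)\ge h(z_0)$. For $0<\delta<R<R_0$, there is a curve in $O\cap\overline{B_R(z_0)}$ joining $B_\delta(z_0)$ to $\partial B_R(z_0)$. Let $M_f$ and $M_h$ be the maxima of $f$ and $h$ on $\overline{B_R(z_0)}$. By the maximum principle and \eqref{beurling},
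\[
f(z_0)\le M_h+C|M_f-M_h|\sqrt{\delta/R}.
\]
Let $\delta\to0$ and then $R\to0$.
\end{proof}

The second lemma is the sector comparison of \cite{CL}, in a form that needs no density.

\begin{lemma}\label{lem:sector}
Let $\Omega$ be convex, with a vertex of opening $\pi\alpha$ at $0$, and let $\mu\in\M$. For all small $r>0$,
\[
\int_0^r\nu(B_s(0))\,\frac{ds}s\le\frac2\pi\int_0^\infty\mu(B_x(0))\arctan\Big(\big(\tfrac rx\big)^{1/\alpha}\Big)\frac{dx}x .
\]
\end{lemma}

\begin{proof}
After a rotation, $\Omega\subset\Sigma=\{0<\arg z<\pi\alpha\}$, and the two domains agree near $0$. Put $\omega_s(z)=\omega(z,\partial\Sigma\cap B_s(0),\Sigma)$. By \eqref{bal} and the maximum principle, $\nu(B_s(0))\le\int\omega_s\,d\mu$ for small $s$. Also, $\mu(\{0\})\le\nu(\{0\})=0$.

Let $z=\rho e^{i\alpha\vartheta}$, with $\rho>0$ and $0\le\vartheta\le\pi$. Mapping $\Sigma$ onto a half-plane, we find for $s<\rho$ that
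\[
\omega_s(z)=\frac1\pi\arctan\frac{2\xi\sin\vartheta}{1-\xi^2},\qquad\omega_{\rho^2/s}(z)=1-\omega_s(z),\qquad\text{where }\xi=(s/\rho)^{1/\alpha}.
\]
Hence
\[
\int_0^r\omega_s(z)\frac{ds}s=\log^+\frac r\rho+\int_0^{\min\{r,\rho^2/r\}}\omega_s(z)\frac{ds}s .
\]
For fixed $\rho$, this is largest when $\vartheta=\pi/2$. In that case $\omega_s(z)=\frac2\pi\arctan((s/\rho)^{1/\alpha})$ for all $s$. The substitution $s/\rho=r/x$ therefore gives
\[
\int_0^r\omega_s(z)\frac{ds}s\le\frac2\pi\int_{|z|}^\infty\arctan\Big(\big(\tfrac rx\big)^{1/\alpha}\Big)\frac{dx}x .
\]
Integration against $\mu$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:proof1}

A \emph{selection} is a continuous function $U$ on $K$ whose value at every point is that of one of the $u_j$. We will use two observations.
\begin{enumerate}[(a)]
\item If $u_j$ is the only function taking the value $U(z)$ at $z$, then $U=u_j$ near $z$. In particular, a selection that vanishes on $\partial\Omega$ equals $u_j$ near $s_j$.
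\item Suppose that $U$ is superharmonic in $\Omega$, and that exactly two functions $u_j,u_k$ take the value $U(z)$ at $z\in\Omega$. Then, near $z$, $U$ is one of $u_j$, $u_k$, $\min\{u_j,u_k\}$. Indeed, $\Gamma_{jk}$ cuts a neighborhood of $z$ into two parts, and $\max\{u_j,u_k\}$ is not superharmonic there.
\end{enumerate}
We say that $z\in\Omega$ is \emph{$t$-simple with label $j$} if $u_j(z)=t$ and $u_k(z)\ne t$ for all $k\neq j$.

Let $Z$ be the set of points of $\Omega$ at which three of the $u_j$ have a common value. By Lemma \ref{lem:finite}, $Z$ is finite. Let $t_1<\dots<t_N$ be these common values, and put $t_0=0$ and $t_{N+1}=\infty$.

\subsection{The construction}

We define selections $U_0\le U_1\le\dots\le U_N$, all superharmonic in $\Omega$ and zero on $\partial\Omega$. On each component $D$ of $\{U_m>t_m\}$, we will have $U_m=u_{A(D)}$ for some set $A(D)$ of indices. We begin with $U_0=\min_ju_j$ and $A(\Omega)=\{1,\dots,n\}$.

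Suppose that $U_{m-1}$ has been defined, where $1\le m\le N$. Let $D$ be a component of $\{U_{m-1}>t_m\}$. Its closure lies in a component $D^-$ of $\{U_{m-1}>t_{m-1}\}$. By Lemma \ref{lem:finite}, all but finitely many points of $\partial D$ are $t_m$-simple. Moreover, $\partial D$ has no isolated point, since such a point would be a strict local minimum of $U_{m-1}$. Thus
\begin{align}\label{dense}
\text{the $t_m$-simple points are dense in $\partial D$.}
\end{align}
Let $A(D)$ be the set of labels of the $t_m$-simple points of $\partial D$. Since $u_{A(D^-)}=t_m$ on $\partial D$, we have $A(D)\subset A(D^-)$. Hence $u_{A(D)}\ge U_{m-1}$ on $\overline D$. By \eqref{dense}, $u_{A(D)}=t_m$ on $\partial D$. We set
\[
U_m=\begin{cases}U_{m-1}&\text{on }\{U_{m-1}\le t_m\},\\ u_{A(D)}&\text{on each component $D$ of }\{U_{m-1}>t_m\}.\end{cases}
\]
This function is continuous, because the $u_j$ are locally Lipschitz in $\Omega$ and the two definitions agree on every $\partial D$. It is superharmonic where $U_m\ne t_m$. By (a), it is harmonic near the $t_m$-simple points of $\{U_m=t_m\}$. Only finitely many points remain, and they are removable for a continuous function. This completes the induction.

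Put $U=U_N$. By construction, for $0\le m\le N$,
\begin{align}\label{levels}
\{U\le t_{m+1}\}=\{U_m\le t_{m+1}\},\qquad\text{and $U=U_m$ on this set.}
\end{align}
Also, $\{U>t_m\}=\{U_m>t_m\}$. Let $V_j$ be the open set of points of $\Omega$ near which $U=u_j$. By (a), the complement of $\bigcup_jV_j$ in $\Omega$ lies in $\bigcup\Gamma_{jk}$, and so is nowhere dense.

\begin{lemma}\label{lem:connected}
For every $j$ and every $T\in(0,\infty]$, the set $V_j\cap\{U<T\}$ is connected.
\end{lemma}

\begin{proof}
This set contains a connected one-sided neighborhood of $s_j$. It is therefore enough to show that each of its components $V$ has a boundary point on $s_j$. Let $\tau=\inf_VU$, and choose $z_1\in\overline V$ with $u_j(z_1)=\tau$. Since $\nabla u_j\ne0$, we have $U>\tau$ on $V$.

\smallskip\noindent\emph{Case 1: $\tau=0$.} Then $z_1\in\overline{s_j}$, and we may assume that $z_1$ is the common vertex of $s_j$ and some $s_k$. Near $z_1$, we have $U=U_0=\min\{u_j,u_k\}$, and $V_j$ coincides with $\{u_j<u_k\}$. By Lemma \ref{lem:foot}$(iv)$, any point of $V$ close to $z_1$ is joined to $s_j$ by a circular arc in $V$. This is the desired conclusion. We show that the other cases do not occur.

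\smallskip\noindent\emph{Case 2: $t_m<\tau<t_{m+1}$ for some $m$.} At most two of the functions take the value $\tau$ at $z_1$. We have $z_1\in\overline V\setminus V$, so (a) and (b) show that $U=\min\{u_j,u_k\}$ near $z_1$ for some $k$. There, $V$ coincides with $\{u_j<u_k\}$. By Lemma \ref{lem:foot}$(iii)$, the vectors $\nabla u_j(z_1)$ and $\nabla(u_j-u_k)(z_1)$ are nonzero and do not point in opposite directions. So there is a direction in which both $u_j$ and $u_j-u_k$ decrease. This produces points of $V$ with $U<\tau$, a contradiction.

\smallskip\noindent\emph{Case 3: $\tau=t_m$ for some $1\le m\le N$.} The set $V$ lies in a component $D$ of $\{U>t_m\}$. Write $A=A(D)$. By \eqref{levels}, $U=u_A$ on $D\cap\{U<t_{m+1}\}$. This set contains an open subset of $V$, so $j\in A$. By the definition of $A$, there is a $\tau$-simple point of $\partial D$ with label $j$. Choose a small disk $B\subset V_j\cap\{U<T\}$ centered at this point. It meets $D$, and it contains points where $U<\tau$. We will reach a contradiction by showing that $B\subset V$.

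Take a path in $D$ from a point of $V$ to a point of $B$. Choose $t\in(\tau,\min\{T,t_{m+1}\})$ smaller than the minimum of $U$ on the path. Let $D'$ be the component of $\{U>t\}$ containing the path. Then $\overline{D'}\subset D$ and, by \eqref{levels}, $D'$ is a component of $\Omega\cap\{u_A>t\}$.

Each of the connected sets $V$ and $B$ meets both $D'$ and $\{U<t\}$. So there are points $z\in V\cap\partial D'$ and $z'\in B\cap\partial D'$. Near both points we have $u_A=U=u_j$. By the minimum principle, $u_k>u_j$ at $z$ and $z'$ for all $k\in A\setminus\{j\}$. Thus $z$ and $z'$ belong to the set $E_j$ of Lemma \ref{lem:arc}, applied to $D'$. This set is connected and is contained in $V_j\cap\{U<T\}$. Hence $z'\in V$, and so $B\subset V$.
\end{proof}

\subsection{Existence}

Define $w=g$ on $\C\setminus\Omega$ and $w=-U$ on $\Omega$. This function is continuous. It is subharmonic in $\Omega$ and harmonic outside $K$. Near $s_j$, it is the odd reflection of $g$, and hence harmonic. The vertices are removable, so $w$ is subharmonic on $\C$.

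Let $\sigma=\frac1{2\pi}\Delta w$, with support $S$. Since $w(z)=\log|z|-\log\capa K+o(1)$ at infinity, the Riesz decomposition gives $w=w_\sigma$. Thus $\sigma\in\M$. The measure $\sigma$ vanishes on the open set
\[
(\C\setminus K)\cup\bigcup_{j=1}^n(s_j\cup V_j).
\]
This set is dense in $\C$, and it is connected by Lemma \ref{lem:connected}. Hence $S$ has empty interior and connected complement, and $\sigma$ is a skeleton.

We next describe $S$. If $U$ is harmonic in a disk, it agrees there with one of the $u_j$. So $S\cap\Omega=\Omega\setminus\bigcup_jV_j$. By (a) and (b), near a point of $(S\cap\Omega)\setminus Z$ we have $U=\min\{u_j,u_k\}$ for some pair $j,k$. There, $S$ coincides with $\Gamma_{jk}$, and the jump of the normal derivative gives \eqref{density}. The points belonging to a given pair $j,k$ form an open and closed subset of $(\Gamma_{jk}\cap\Omega)\setminus Z$. Consequently, near a point of $Z$, the set $S$ consists of finitely many half-branches of the curves $\Gamma_{jk}$. Near a vertex of $\Omega$, it is a single arc ending at that vertex, by Lemma \ref{lem:foot}$(iv)$. By compactness, $S$ is a finite graph.

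The graph has no cycle, because its complement is connected. Each edge separates two different sets $V_j$ and $V_k$. So there is no leaf in $\Omega$, and a node of degree two is just an interior point of an arc of $\Gamma_{jk}$. Thus $S$ is a forest whose leaves are the $n$ vertices of $\Omega$. If it consists of $q$ trees, then $\Omega\setminus S$ has $n-q+1$ components, by Euler's formula. These components are $V_1,\dots,V_n$, so $q=1$. Finally, a tree with $n$ leaves and no node of degree two has at most $2n-3$ edges.

\subsection{Uniqueness}

Let $\tilde\sigma$ be any skeleton, with support $\tilde S$, and put $\tilde w=w_{\tilde\sigma}$ and $\tilde U=-\tilde w|_K$. Let $O_j$ be the union of those components of $\Omega\setminus\tilde S$ that have a boundary point in $s_j\setminus\tilde S$.

\begin{lemma}\label{lem:competitor}
The sets $\overline{O_j}$ cover $K$, and $\tilde U=u_j$ on $\overline{O_j}$. Moreover, $\tilde U$ is a selection which is superharmonic in $\Omega$ and vanishes on $\partial\Omega$.
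\end{lemma}

\begin{proof}
The open set $\C\setminus\tilde S$ remains connected when the vertices of $\Omega$ are removed. So every point of $\Omega\setminus\tilde S$ can be joined to $\C\setminus K$ by a path avoiding $\tilde S$ and the vertices. It follows that $\Omega\setminus\tilde S=\bigcup_jO_j$. Since $\tilde S$ has empty interior, the sets $\overline{O_j}$ cover $K$.

Near a point of $s_j\setminus\tilde S$, the function $\tilde w$ is a harmonic continuation of $g$ across $s_j$. By reflection and unique continuation, $\tilde w=-u_j$ on $O_j$. Every component of $O_j$ reaches $s_j$, so Lemma \ref{lem:thin} extends this identity to $\overline{O_j}\setminus\overline{s_j}$. The same lemma, applied to $O=\C\setminus K$, gives $\tilde w=0$ on $\partial\Omega$. Hence $\tilde U=u_j$ on all of $\overline{O_j}$. Being continuous on each of finitely many closed sets that cover $K$, the function $\tilde U$ is continuous. It is superharmonic in $\Omega$ because $\tilde w$ is subharmonic.
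\end{proof}

Since $\tilde U$ is a selection, $\tilde U\ge U_0$. Suppose that $\tilde U\ge U_{m-1}$ for some $1\le m\le N+1$. On $V_j\cap\{U<t_m\}$ we have $U_{m-1}=U=u_j$, so $\tilde U-u_j$ is nonnegative and superharmonic there. It vanishes near $s_j$, by (a). By Lemma \ref{lem:connected} and the minimum principle, it vanishes on all of $V_j\cap\{U<t_m\}$. The union of these sets is dense in $\{U\le t_m\}$, because $U$ has no local minimum in $\Omega$. Therefore
\begin{align}\label{agree}
\tilde U=U\quad\text{on }\{U\le t_m\}.
\end{align}

If $m\le N$, let $D$ be a component of $\{U>t_m\}$, and suppose that $O_j$ meets $D$. Since every component of $O_j$ reaches $s_j$, the open set $O_j$ meets $\partial D$. By \eqref{dense}, it contains a $t_m$-simple point $z\in\partial D$. By \eqref{agree}, $u_j(z)=\tilde U(z)=t_m$. So the label of $z$ is $j$, and $j\in A(D)$. It follows that $\tilde U\ge u_{A(D)}=U_m$ on a dense subset of $D$, and hence on $D$. Together with \eqref{agree}, this gives $\tilde U\ge U_m$ on $K$.

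By induction, \eqref{agree} holds for $m=N+1$. Thus $\tilde w=w$ on $\C$, and $\tilde\sigma=\sigma$. This proves Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec:proof2}

Put $\gamma=1/(2-\alpha)$. We choose coordinates so that $z_0=0$ and $\C\setminus K$ is given near $0$ by $0<\theta<\pi/\gamma$, where $z=re^{i\theta}$. Schwarz reflection in the variable $z^\gamma$ gives a convergent expansion
\begin{align}\label{series}
g(z)=\im\sum_{k\ge1}a_kz^{k\gamma},\qquad a_k\in\mathbb R,
\end{align}
and $a_1>0$ because $g$ is positive. Since $d\nu=\frac1{2\pi}|\nabla g|\,|dz|$ on the sides,
\begin{align}\label{numass}
\nu(B_r(0))=\frac{a_1}\pi r^\gamma(1+o(1))\qquad\text{as }r\to0.
\end{align}

Suppose first that $\alpha>1$, and let $\mu\in\M$. If $\mu(\Omega)>0$, choose a compact set $X\subset\Omega$ with $\mu(X)>0$. Comparison with a small circular sector at $0$ and Harnack's inequality give $\omega(z,\partial\Omega\cap B_r(0),\Omega)\ge cr^{1/\alpha}$ for $z\in X$ and small $r$, with $c>0$. By \eqref{bal}, $\nu(B_r(0))\ge c\mu(X)r^{1/\alpha}$. This contradicts \eqref{numass}, because $\gamma>1/\alpha$. Hence $\mu(\Omega)=0$, and \eqref{bal} shows that $\mu=\nu$. The support of $\nu$ separates the plane, so there is no skeleton. Together with Theorem \ref{th1}, this proves $(i)$.

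Now let $\Omega$ be convex, so that $\frac12<\gamma<1<\frac1\alpha$ and $\alpha\gamma=2\gamma-1$. Suppose that $\mu\in\M$ satisfies $\mu(B_x(0))\le\Lambda x^\gamma$ for all $x\le x_0$. An integration by parts gives
\[
\frac2\pi\int_0^\infty x^{\gamma-1}\arctan(x^{-1/\alpha})\,dx=\frac2{\pi\gamma}\int_0^\infty\frac{y^{\alpha\gamma}}{1+y^2}\,dy=\frac1{\gamma\sin\pi\gamma}.
\]
In Lemma \ref{lem:sector}, the range $x>x_0$ contributes $O(r^{1/\alpha})=o(r^\gamma)$. Using \eqref{numass}, we obtain
\[
\frac{a_1}{\pi\gamma}r^\gamma\le\frac{\Lambda}{\gamma\sin\pi\gamma}r^\gamma+o(r^\gamma).
\]
Thus $\Lambda\ge\frac{a_1}\pi\sin\pi\gamma$, which gives the lower bound for the limit superior in $(ii)$.

It remains to compute the limit for $\sigma$. By Lemma \ref{lem:foot}$(iv)$, for small $r$ the set $S$ meets $\partial B_r(0)$ in one point $re^{i\theta_r}$, where $-\pi\alpha<\theta_r<0$. By harmonic continuation, $w$ is given by the series \eqref{series} for $\theta_r\le\theta\le\theta_r+2\pi$. The values at the two endpoints agree, so
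\[
2\sin(\pi\gamma)\cos(\gamma\theta_r+\pi\gamma)=\sin(\gamma\theta_r+2\pi\gamma)-\sin(\gamma\theta_r)=O(r^\gamma).
\]
Since $\gamma\theta_r+\pi\gamma\in(0,\pi)$, it follows that $\gamma\theta_r\to\frac\pi2-\pi\gamma$. Therefore
\[
\sigma(B_r(0))=\frac1{2\pi}\int_{\theta_r}^{\theta_r+2\pi}r\,\partial_rw\,d\theta=\frac{a_1}{\pi}\sin(\pi\gamma)\,r^\gamma(1+o(1)).
\]
Division by \eqref{numass} completes the proof.

\section{Application}\label{sec:application}

A sequence of monic polynomials $q_d$ of degree $d$ is \emph{asymptotically extremal} on $K$ if $\|q_d\|_K^{1/d}\to\capa K$, where $\|\cdot\|_K$ is the supremum norm. The zeros of such a sequence can have many different limiting distributions, see \cite{SS}. On a convex polygon, there is only one way for them to stay on a thin non-separating set.

\begin{corollary}
Let $\Omega$ be a convex polygon, and let $\sigma$ and $S$ be as in Theorem \ref{th1}. Let $E\subset K$ be a compact set with empty interior and connected complement. There is an asymptotically extremal sequence with all its zeros in $E$ if and only if $S\subset E$. For every such sequence, the normalized zero counting measures converge weakly to $\sigma$.
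\end{corollary}

\begin{proof}
Let $\mu$ be a weak limit point of the counting measures of such a sequence. The Bernstein--Walsh inequality $|q_d|\le\|q_d\|_Ke^{dg}$ gives $w_\mu\le g$ on $\C\setminus K$. The difference $w_\mu-g$ is harmonic there and vanishes at infinity, so it vanishes identically. Thus $\mu\in\M$. The complement of its support contains the dense connected set $\C\setminus E$, so $\mu$ is a skeleton. By Theorem \ref{th1}, $\mu=\sigma$, and in particular $S\subset E$.

Conversely, choose $q_d$ with zeros in $S$ whose counting measures converge to $\sigma$. Since $w_\sigma\le0$ on $K$, the principle of descent \cite[Theorem I.6.8]{ST} gives $\limsup\|q_d\|_K^{1/d}\le\capa K$. The bound $\|q_d\|_K^{1/d}\ge\capa K$ holds for all monic polynomials.
\end{proof}

\appendix
\section{A technical lemma}

The construction in Section \ref{sec:proof1} uses the following finiteness properties.

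\begin{lemma}\label{lem:finite}
Let $\Omega$ be a convex polygon, let $i,j,k$ be distinct, and let $t>0$. The sets $\{u_j=u_k=t\}$ and $K\cap\{u_i=u_j=u_k\}$ are finite.
\end{lemma}

\begin{proof}
The sets $\{u_j=t\}$ and $\{u_k=t\}$ are analytic Jordan curves. If they had infinitely many common points, they would coincide. The function $u_j-u_k$, which tends to $0$ at infinity, would then vanish outside this curve by the maximum principle. Since $H_j\cap H_k$ is unbounded, this contradicts the observation following \eqref{order}.

For the second set, put $Q=H_i\cap H_j\cap H_k$ and $Y=\overline Q\cap\{u_i=u_j=u_k\}$. The lines $\ell_i,\ell_j,\ell_k$ are not concurrent, since otherwise $Q$ would be a convex cone with three sides. So every point of $\partial Q$ lies on one of the lines and in one of the other two open half-planes. By \eqref{order}, the closed set $Y$ is contained in $Q$.

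Suppose that $Y\cap K$ is infinite. By analyticity of $u_i-u_k$ along $\Gamma_{ij}$, the set $Y$ then contains a whole component $\Gamma$ of $\Gamma_{ij}\cap Q$. We have $\overline\Gamma\subset Y\subset Q$, so $\Gamma$ is a connected one-dimensional manifold that is closed in $\C$. It is therefore a Jordan curve, possibly after adding the point $\infty$. The set $\C\setminus Q$ is connected, being a union of three closed half-planes with distinct normals. Hence one of the two components of $\C\setminus\Gamma$ lies in $Q$. On this component, $u_i-u_j$ is harmonic with zero boundary values, also at infinity. So it vanishes there, which again contradicts \eqref{order}.
\end{proof}

\end{document}
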